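\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observations}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\bar n}
\newcommand{\mb}{\bar m}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\large\bf ON HAMMING GRAPHS IN REFLEXIVE BANACH SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small {\bf Keywords:} Hamming graphs, bi-Lipschitz embeddings, asymptotic
models, Ramsey's Theorem, concentration.

{\bf 2020 Mathematics Subject Classification:} {\bf 46B85 46B06} 46B80 05D10}

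\section*{Abstract}

By a theorem of Bourgain, Milman and Wolfson, a Banach space contains the
finite Hamming cubes with bounded distortion exactly when it contains the
spaces $\ell_1^n$ uniformly. We prove a counterpart for the countably
branching Hamming graphs $H_k$. They embed with bounded distortion into a
reflexive, or just quasi-reflexive, space $X$ if and only if the spaces
$\ell_1^n$ occur uniformly as asymptotic models of weakly null arrays in $X$.
The distortion is then at most $2$, and otherwise it grows at least like
$2^{c\sqrt{\log k}}$. We also construct a reflexive space in which it grows at
this rate, up to the value of $c$, and hence more slowly than any power of $k$.

\setcounter{section}{-1}
\section{Introduction}

Many linear properties of a Banach space can be recognized by asking which
graphs embed into it. A basic result of this kind is due to Bourgain, Milman
and Wolfson \cite{BMW}: the cubes $\{0,1\}^k$ embed into $X$ with bounded
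distortion if and only if $X$ contains the spaces $\ell_1^n$ uniformly. When
they do not, their distortion grows like a power of $k$.

In the asymptotic theory of Banach spaces the place of the cube is taken by
the Hamming graph $H_k$, whose vertices are the $k$-element subsets of $\N$.
Kalton and Randrianarivony \cite{KR} showed that a $1$-Lipschitz map from $H_k$
into a reflexive, asymptotically uniformly smooth space sends some infinite
copy of $H_k$ into a set of diameter $Ck^{1/p}$, where $p>1$. Such spaces
therefore do not contain the Hamming graphs with bounded distortion. A version
for quasi-reflexive spaces was obtained by Lancien and Raja \cite{LR}, and
Causey \cite{Ca} replaced smoothness by upper estimates on weakly null trees.
Fovelle \cite{Fo1,Fo2} showed that these concentration properties pass to
$\ell_p$-sums and that they are compatible with a large Szlenk index. An
account of the subject can be found in \cite{BL}.

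In the opposite direction, Baudier, Lancien, Motakis and Schlumprecht
\cite{BLMS1,BLMS2} built embeddings of Hamming graphs out of the asymptotic
models of Halbeisen and Odell \cite{HO}. With the help of a theorem from
\cite{FOSZ}, they characterized the reflexive asymptotic-$c_0$ spaces by the
strongest form of concentration. In the introduction of \cite{BLMS2} they
single out, as a central problem, the identification of the Banach spaces which
contain the Hamming graphs. Baudier and Fovelle \cite{BF} return to the search
for an asymptotic form of the theorem of \cite{BMW} at the end of their study of
asymptotic B-convexity. (They refer there to further work on a notion of type
suited to these graphs, which we have not seen.)

We solve the bi-Lipschitz problem for reflexive and for quasi-reflexive spaces.
Such a space contains the Hamming graphs with bounded distortion if and only if
the spaces $\ell_1^n$ are, uniformly, asymptotic models of its weakly null
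arrays. No smoothness, convexity or unconditionality is assumed. We also
determine the slowest unbounded growth that the distortion can have. It is
$2^{c\sqrt{\log k}}$, so the power growth of \cite{BMW} has no analogue here.
For an arbitrary Banach space our criterion decides whether there are
embeddings with relatively weakly compact range. We do not characterize
unrestricted embeddings into spaces that are not quasi-reflexive, and we do not
treat coarse embeddings of the graphs.

The difficulty is that a Lipschitz map on $H_k$ naturally gives a tree of
vectors, in which each increment depends on all earlier coordinates, while the
rows of an array must be chosen independently of one another. We extract rows
from windows of coordinates which start at the same place and have rapidly
increasing lengths. The Lipschitz condition then makes the dependence of a row
on the preceding ones negligible. A discrete form of F.~Riesz's rising sun
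lemma locates a starting place at which one functional is large on all the
windows at once.

Section~\ref{sec:graphs} introduces the graphs, and Section~\ref{sec:ramsey}
contains the consequences of Ramsey's Theorem that we need. In
Section~\ref{sec:models} we recall asymptotic models and the embeddings they
produce. The characterization is proved in Section~\ref{sec:main}, where we
also deduce that a linearly defined class of reflexive spaces is stable under
coarse Lipschitz embeddings. Section~\ref{sec:ends} shows that the rate cannot
be improved and lists some questions.

We fix some terminology. Banach spaces are real, $B_X$ is the closed unit ball
of $X$, and $X$ is regarded as a subspace of $X^{**}$. The space $X$ is
{\bf quasi-reflexive} if $X^{**}/X$ is finite dimensional. This property passes
to closed subspaces \cite{CY}. We write $\N=\{1,2,\dots\}$ and
$[k]=\{1,\dots,k\}$. Intervals are intervals of integers, and logarithms are to
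the base $2$. The letters $M$ and $M'$ always denote infinite subsets of $\N$.

\section{Hamming Graphs}\label{sec:graphs}

Let $[M]^k$ be the set of $k$-element subsets of $M$, each written as an
increasing tuple $\nb=(n_1,\dots,n_k)$. We put $\nb|j=(n_1,\dots,n_j)$. For
tuples $s$ and $t$, we write $s<t$ if all entries of $s$ are smaller than all
entries of $t$, and then $(s,t)$ is their concatenation. The
{\bf Hamming metric} on $[M]^k$ is
$$d(\nb,\mb)=\big|\{j\in[k]: n_j\ne m_j\}\big|\,,$$
and the {\bf Hamming graph} $H_k$ is $[\N]^k$ with this metric. Every $[M]^k$
is isometric to $H_k$. A pair $\nb,\mb$ is {\bf interlaced} if
$n_1<m_1<\dots<n_k<m_k$.

The {\bf distortion} $c_X(H_k)$ is the infimum of all $D$ for which some
$f:H_k\to X$ satisfies
$$d(\nb,\mb)\le\|f(\nb)-f(\mb)\|\le D\,d(\nb,\mb)\qquad(\nb,\mb\in H_k).$$
We say that $X$ {\bf contains the Hamming graphs} if $\sup_k c_X(H_k)<\infty$.
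Interlaced pairs are at distance $k$, which gives the following.

\begin{fct}\label{fct:dist}
If for every $1$-Lipschitz $f:H_k\to X$ there is an interlaced pair with
$\|f(\nb)-f(\mb)\|\le\Delta$, then $c_X(H_k)\ge k/\Delta$.
\end{fct}

A map into $X$ is {\bf weakly compact} if its range is relatively weakly
compact. Since $H_k$ is bounded, every Lipschitz map from $H_k$ into a
reflexive space is weakly compact.

\section{Ramsey's Theorem and Weak Limits}\label{sec:ramsey}

A map $g$ from $[M]^k$ into a topological space {\bf tends to} $z$ if every
neighborhood of $z$ contains $g(\nb)$ for all $\nb$ with $n_1$ large enough.

\begin{lem}\label{lem:ramsey}
Let $Z$ be compact and metrizable and let $g:[M]^k\to Z$. There is
$M'\subseteq M$ such that $g$ tends to a limit on $[M']^k$. One set $M'$ can be
chosen for countably many such maps.
\end{lem}

\begin{proof}
For each $l$, cover $Z$ by finitely many sets of diameter less than $1/l$.
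Ramsey's Theorem \cite{Ra} gives $M\supseteq M_1\supseteq M_2\supseteq\cdots$
with $\diam g([M_l]^k)<1/l$. Take $M'\subseteq M$ with every $M'\setminus M_l$
finite. A second diagonalization handles countably many maps.
\end{proof}

As in \cite{KR} and \cite{BLMS1}, we analyze a Lipschitz map by sending its
last coordinates to infinity.

\begin{lem}\label{lem:limits}
Let $f:[M]^k\to X$ be $1$-Lipschitz. Assume that $f$ is weakly compact or that
$X^*$ is separable. After replacing $M$ by an infinite subset, the following
holds. For $0\le j<k$ and $s\in[M]^j$, the map $t\mapsto f(s,t)$ tends weak* to
a point $f_j(s)\in X^{**}$. Setting $f_k=f$, we have:
\begin{itemize}
\item[a)] each $f_j$ is $1$-Lipschitz;
\item[b)] if $s\in[M]^j$ and $1\le L\le k-j$, then $t\mapsto f_{j+L}(s,t)$
tends weak* to $f_j(s)$;
\item[c)] $\|f_{j+1}(s,n)-f_j(s)\|\le1$ whenever $j<k$ and $(s,n)\in[M]^{j+1}$.
\end{itemize}
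If $f$ is weakly compact, then all $f_j(s)$ lie in the weak closure in $X$ of
the range of $f$, and the limits are weak limits.
\end{lem}

\begin{proof}
Under either assumption, the weak* closure of the range of $f$ in $X^{**}$ is
compact and metrizable. (In the first case it is a weakly compact subset of a
separable subspace of $X$.) So Lemma~\ref{lem:ramsey} provides the limits.

Part a) follows from $\|f(s,t)-f(s',t)\|\le d(s,s')$ and the weak* lower
semicontinuity of the norm. For b) we may assume $j+L<k$. A weak* closed
neighborhood of $f_j(s)$ contains $f(s,t,v)$ for all $v>t$ once $t_1$ is large,
and hence it contains $f_{j+L}(s,t)$. For c), let $m\to\infty$ in
$\|f_{j+1}(s,n)-f_{j+1}(s,m)\|\le1$.
\end{proof}

\section{Arrays and Their Models}\label{sec:models}

An {\bf array of height} $K$ in $X$ is a bounded family
$(x_i^r)_{r\in[K],\,i\in\N}$. It is {\bf weakly null} if every row
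$(x_i^r)_{i\in\N}$ is weakly null. A {\bf subarray} is obtained by keeping an
infinite set of columns $i$ and renumbering them. We call the array
{\bf stabilized} if, for all $r_1,\dots,r_l\in[K]$ (in any order, with
repetitions allowed) and all scalars $a_1,\dots,a_l$, the map
\begin{equation}\label{eq:pattern}
(i_1,\dots,i_l)\longmapsto\Big\|\sum_{j=1}^l a_jx^{r_j}_{i_j}\Big\|
\end{equation}
on $[\N]^l$ tends to a limit. The {\bf asymptotic model} of a stabilized array
is $\R^K$, with unit vectors $e_1,\dots,e_K$ and the seminorm
$$\Big\|\sum_{r=1}^K a_re_r\Big\|=
\lim_{\substack{i_1\to\infty\\ i_1<\dots<i_K}}
\Big\|\sum_{r=1}^K a_rx^r_{i_r}\Big\|\,.$$
This is the construction of Halbeisen and Odell \cite{HO}, restricted to
finitely many rows. The next proposition is theirs. We include the argument
because our rows need not be normalized or basic.

\begin{prp}\label{prp:HO}
Every array has a stabilized subarray. If a stabilized array is weakly null,
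then deleting a term from the sum in \eqref{eq:pattern} does not increase the
limit.
\end{prp}

\begin{proof}
Apply Lemma~\ref{lem:ramsey} to the maps \eqref{eq:pattern} with rational
coefficients. The limits then exist for all coefficients by continuity.

Now let $\lambda$ be the limit of \eqref{eq:pattern}, let $j\le l$ and let
$\eta>0$. Choose $i_1<\dots<i_{j-1}$ large. By Mazur's Theorem there is a
finite convex combination $\sum_\nu c_\nu x^{r_j}_\nu$ of norm less than
$\eta$, in which all $\nu$ are large and exceed the indices already chosen.
Choose $i_{j+1}<\dots<i_l$ beyond all these $\nu$. Each of the sums with
$i_j=\nu$ has norm at most $\lambda+\eta$. Averaging them with the weights
$c_\nu$ shows that the sum without its $j$th term has norm at most
$\lambda+\eta+|a_j|\eta$.
\end{proof}

Let $A_X(K)$ be the supremum of $\|e_1+\dots+e_K\|$ over the asymptotic models
of all stabilized weakly null arrays of height $K$ in $B_X$. Then
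$A_X(K)\le K$. By Proposition~\ref{prp:HO}, every weakly null array of height
$K$ in $B_X$ satisfies
\begin{equation}\label{eq:inf}
\inf_{i_1<\dots<i_K}\Big\|\sum_{r=1}^Kx^r_{i_r}\Big\|\le A_X(K)\,.
\end{equation}
We say that $X$ {\bf has $\boldsymbol{\ell_1^n}$-models} if there is $C<\infty$
such that, for every $n$, some stabilized weakly null array of unit vectors of
height $n$ has an asymptotic model with
$$\Big\|\sum_{r=1}^na_re_r\Big\|\ge\frac1C\sum_{r=1}^n|a_r|
\qquad(a_1,\dots,a_n\in\R).$$

The following lemma is the usual blocking argument of James \cite{Ja1},
combined with the fact from \cite{HO} that blocks of an asymptotic model are
again generated by an array.

\begin{lem}\label{lem:dich}
If $X$ has $\ell_1^n$-models, then $A_X(K)=K$ for all $K$. If it does not, then
there are $C<\infty$ and $\alpha<1$ with $A_X(K)\le CK^\alpha$ for all $K$.
\end{lem}

\begin{proof}
Write $A=A_X$. We first show that $A(KL)\le A(K)A(L)$. Given a stabilized
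weakly null array of height $KL$ in $B_X$, put
$$z_i^q=\sum_{l=1}^Lx^{(q-1)L+l}_{iL+l}\qquad(q\in[K],\ i\in\N).$$
This array is weakly null, and $\lim_i\|z_i^q\|\le A(L)$ for each $q$. Also
$\|\sum_qz^q_{i_q}\|$ tends to $\|e_1+\dots+e_{KL}\|$. Dividing by $A(L)+\eta$
and dropping finitely many columns, we get
$\|e_1+\dots+e_{KL}\|\le A(K)(A(L)+\eta)$ for every $\eta>0$.

Clearly $A(K)\le A(K+1)\le A(K)+1$. So if $A(K_0)<K_0$ for some $K_0$, we may
assume that $K_0\ge2$ and $A(K_0)\le K_0^\alpha$ with $0<\alpha<1$. It follows
that $A(K)\le K_0K^\alpha$ for all $K$, and $X$ does not have
$\ell_1^n$-models.

Suppose instead that $A(K)=K$ for all $K$, and take a model with
$\|e_1+\dots+e_K\|>K-\frac14$. If $a_r\ge0$ and $\max_ra_r=1$, then
$$\Big\|\sum_ra_re_r\Big\|\ge K-\frac14-\sum_r(1-a_r)\ge\frac34\sum_ra_r\,.$$
By Proposition~\ref{prp:HO} we may delete either the positive or the negative
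terms of an arbitrary sum. Hence $\|\sum a_re_r\|\ge\frac38\sum|a_r|$ for all
scalars. Normalizing the array replaces $e_r$ by $e_r/\|e_r\|$ and preserves
this inequality. So $X$ has $\ell_1^n$-models.
\end{proof}

Embeddings are obtained by summing the rows of an array, as in
\cite{BLMS1,BLMS2}.

\begin{prp}\label{prp:embed}
Suppose that $X$ has $\ell_1^n$-models. For every $k$ and $0<\eps\le\frac14$
there is a weakly compact $f:H_k\to X$ with
$$(1-2\eps)\,d(\nb,\mb)\le\|f(\nb)-f(\mb)\|\le2\,d(\nb,\mb)\,.$$
In particular $c_X(H_k)\le2$.
\end{prp}

\begin{proof}
Take a stabilized weakly null array of height $k$ in $B_X$ with
$\|e_1+\dots+e_k\|>k-\eps$. Then $\|\sum_{r\in D}e_r\|>|D|-\eps$ for all
$D\subseteq[k]$. After dropping finitely many columns, each of the maps
\eqref{eq:pattern} with $l\le2k$ and $a_j=\pm1$ is everywhere within $\eps$ of
its limit. Define
$$f(\nb)=\sum_{r=1}^kx^r_{kn_r+r}\,.$$
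This map is $2$-Lipschitz. It is weakly compact because the rows are weakly
null.

Let $\nb\ne\mb$ and $D=\{r:n_r\ne m_r\}$. The $2|D|$ columns $kn_r+r$ and
$km_r+r$, for $r\in D$, are distinct. So $\|f(\nb)-f(\mb)\|$ is a value of one
of the maps just considered. The terms with coefficient $+1$ occur in
increasing order of $r$. Deleting the others, we see from
Proposition~\ref{prp:HO} that the limit of this map is at least
$\|\sum_{r\in D}e_r\|$. Thus $\|f(\nb)-f(\mb)\|\ge|D|-2\eps\ge(1-2\eps)|D|$.
\end{proof}

\section{The Embedding Theorem}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-reflexive Banach space.
\begin{itemize}
\item[a)] If $X$ has $\ell_1^n$-models, then $c_X(H_k)\le2$ for all $k$.
\item[b)] Otherwise there are $c,C>0$ such that, for every $k$ and every
$1$-Lipschitz $f:H_k\to X$, some interlaced pair satisfies
$$\|f(\nb)-f(\mb)\|\le Ck\,2^{-c\sqrt{\log k}}\,.$$
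Consequently $c_X(H_k)\ge C^{-1}2^{c\sqrt{\log k}}$ for all $k$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
A quasi-reflexive Banach space contains the Hamming graphs if and only if it
has $\ell_1^n$-models.
\end{cor}

Part a) is Proposition~\ref{prp:embed}. Part b) rests on the following
concentration theorem, which holds in every Banach space. By
Lemma~\ref{lem:dich}, its hypothesis is satisfied for some $K$ whenever $X$
does not have $\ell_1^n$-models.

\begin{thm}\label{thm:conc}
Suppose that $A_X(K)<K/8$. For every $k$ and every weakly compact
$1$-Lipschitz map $f:[M]^k\to X$ there are $M'\subseteq M$ and $u\in X$ with
$$\|f(\nb)-u\|\le2k\,2^{-\sqrt{(\log k)/(3K)}}\qquad(\nb\in[M']^k).$$
\end{thm}

For $\gamma>0$ and $N\in\N$, let $P(\gamma,N)$ be the following statement.
\begin{quote}
If $k\ge N$ and a weakly compact $1$-Lipschitz map $f:[M]^k\to X$ tends weakly
to $u$, then there is $M'\subseteq M$ such that $\|f(\nb)-u\|\le\gamma k$ for
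all $\nb\in[M']^k$.
\end{quote}
The next lemma halves $\gamma$ at the cost of increasing $N$.

\begin{lem}\label{lem:halve}
Suppose that $A_X(K)<K/8$. Let $\gamma=2^{-m}$ with $m\in\N$, and let
$\Lambda=4/\gamma$. Then $P(2\gamma,N)$ implies $P(\gamma,N\Lambda^K)$.
\end{lem}

\begin{proof}
Assume $P(2\gamma,N)$, let $k\ge N\Lambda^K$, and suppose that $f:[M]^k\to X$
and $u$ violate the conclusion of $P(\gamma,N\Lambda^K)$. We shall contradict
\eqref{eq:inf}. Passing to a subset of $M$, we may assume that the maps $f_j$
of Lemma~\ref{lem:limits} are defined, so that $f_0(\emptyset)=u$. By Ramsey's
Theorem we may also assume that
$$\|f(\nb)-u\|>\gamma k\qquad\text{for all }\nb\in[M]^k.$$

We first locate the starting place. For each $\nb\in[M]^k$ choose a functional
$x^*_{\nb}$ of norm one with $x^*_{\nb}(f(\nb)-u)>\gamma k$, and put
$$b_j(\nb)=x^*_{\nb}\big(f_j(\nb|j)-u\big)\qquad(0\le j\le k).$$
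Then $b_0=0$ and $b_k>\gamma k$, and $b_{j+1}-b_j\le1$ by
Lemma~\ref{lem:limits}\,c). Let $a=a(\nb)$ be an index at which
$b_j-\gamma j/2$ is minimal. Then
\begin{equation}\label{eq:sun}
b_{a+L}(\nb)-b_a(\nb)\ge\frac{\gamma L}2\qquad(0\le L\le k-a).
\end{equation}
Comparison with $j=0$ gives $b_a\le\gamma a/2\le\gamma k/2$, and therefore
$$k-a\ge b_k-b_a>\frac{\gamma k}2\,.$$
By Ramsey's Theorem we may assume that $a$ does not depend on $\nb$. Let $s$
consist of the first $a$ elements of $M$.

Next we construct the array. Put $L_0=0$ and $L_r=N\Lambda^{r-1}$ for
$r\in[K]$. Then
\begin{equation}\label{eq:lac}
L_{r-1}\le\frac{\gamma L_r}4\quad(r\in[K]),\qquad
L_K\le\frac{\gamma k}4<k-a\,.
\end{equation}
For $r\in[K]$ define
$$g_r(t)=f_{a+L_r}(s,t)-f_a(s)\qquad\big(t\in[M\setminus s]^{L_r}\big).$$
By Lemma~\ref{lem:limits}, $g_r$ is weakly compact and $1$-Lipschitz, and it
tends weakly to $0$. Since $L_r\ge N$, we can apply $P(2\gamma,N)$ to
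$g_1,\dots,g_K$ in turn. This gives $M'\subseteq M\setminus s$ such that
$\|g_r(t)\|\le2\gamma L_r$ for all $r\in[K]$ and $t\in[M']^{L_r}$. Choose
$t^1<t^2<\cdots$ in $[M']^{L_K}$ and set
$$x_i^r=\frac{g_r(t^i|L_r)}{2\gamma L_r}\qquad(r\in[K],\ i\in\N).$$
This is a weakly null array in $B_X$.

Finally, fix $i_1<\dots<i_K$. We splice $t^{i_1},\dots,t^{i_K}$ into a single
vertex $\nb\in[M]^k$. Its first $a$ entries are those of $s$. For $r\in[K]$ let
$$n_{a+l}=t^{i_r}_l\qquad(L_{r-1}<l\le L_r),$$
and let the remaining entries be any larger elements of $M$. This tuple is
increasing because $s<t^{i_1}<\dots<t^{i_K}$. The tuples $\nb|(a+L_r)$ and
$(s,t^{i_r}|L_r)$ differ in at most $L_{r-1}$ places, and $f_{a+L_r}$ is
$1$-Lipschitz. Hence \eqref{eq:sun} and \eqref{eq:lac} give
$$x^*_{\nb}\big(g_r(t^{i_r}|L_r)\big)\ge b_{a+L_r}(\nb)-b_a(\nb)-L_{r-1}
\ge\frac{\gamma L_r}4\,.$$
Thus $x^*_{\nb}(x^r_{i_r})\ge\frac18$ for every $r\in[K]$, and so
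$\|\sum_rx^r_{i_r}\|\ge K/8$. Since $i_1<\dots<i_K$ were arbitrary, this
contradicts \eqref{eq:inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
The statement $P(1,1)$ holds because $H_k$ has diameter $k$ and the norm is
weakly lower semicontinuous. By Lemma~\ref{lem:halve} and induction,
$P(2^{-m},N_m)$ holds for all $m\ge0$, where
$$\log N_m=K\sum_{i=1}^m(i+2)\le3Km^2\,.$$
Given $f$, pass to a subset of $M$ on which $f$ tends weakly to some $u$. Then
apply $P(2^{-m},N_m)$ with $m=\big\lfloor\sqrt{(\log k)/(3K)}\big\rfloor$, for
which $N_m\le k$.
\end{proof}

For reflexive $X$ this already proves Theorem~\ref{thm:main}. In a
quasi-reflexive space we first subtract a sum of functions of one variable.

\begin{lem}\label{lem:quasi}
Let $Y$ be separable and quasi-reflexive, and let $f:H_k\to Y$ be
$1$-Lipschitz. There are a set $M$, weakly Cauchy sequences $(z_n^j)_{n\in\N}$
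in $2B_Y$ for $j\in[k]$, and a weakly compact $6$-Lipschitz map
$g:[M]^k\to Y$ such that
\begin{equation}\label{eq:split}
\Big\|f(\nb)-g(\nb)-\sum_{j=1}^kz^j_{n_j}\Big\|\le\frac12
\qquad(\nb\in[M]^k).
\end{equation}
\end{lem}

\begin{proof}
The spaces $Y^{**}$ and $Y^*$ are separable. So, by Goldstine's Theorem, every
$\zeta\in Y^{**}$ is the weak* limit of a sequence in $\|\zeta\|B_Y$. Let
$\pi:Y^{**}\to Y^{**}/Y$ be the quotient map, and let $\delta=1/(4k)$.

Choose $M$ and the maps $f_j$ as in Lemma~\ref{lem:limits}. Since $Y^{**}/Y$ is
finite dimensional, Lemma~\ref{lem:ramsey} allows us to assume that $\pi f_j$
tends in norm to some $\varphi_j$ for each $j\in[k]$. Put
$\varphi_0=\pi f_0(\emptyset)$, and note that $\varphi_k=0$. Dropping finitely
many elements of $M$, we have $\|\pi f_j(s)-\varphi_j\|<\delta$ for all
$0\le j\le k$ and $s\in[M]^j$. By Lemma~\ref{lem:limits}\,c),
$\|\varphi_{j-1}-\varphi_j\|\le1$. Choose $\zeta_j\in2B_{Y^{**}}$ with
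$\pi\zeta_j=\varphi_{j-1}-\varphi_j$, and choose $z^j_n\in2B_Y$ converging
weak* to $\zeta_j$. For $s\in[M]^j$ put
$$h_j(s)=f_j(s)-\sum_{i\le j}z^i_{s_i}-\sum_{i>j}\zeta_i\,.$$
Then $h_{j+1}(s,n)\to h_j(s)$ weak* as $n\to\infty$, and
$\pi h_j(s)=\pi f_j(s)-\varphi_j$. So there are $y_s\in Y$ with
$\|h_j(s)-y_s\|<\delta$. For $\nb\in[M]^k$ we take $y_{\nb}=h_k(\nb)$.

Passing to a subset of $M$, we may assume that for every $s$ with $|s|<k$ the
sequence $y_{(s,n)}-y_s$ converges weak* as $n\to\infty$. Its limit has norm at
most $2\delta$. Hence there are $w_{(s,n)}\in2\delta B_Y$ such that the
uniformly bounded vectors
$$v_{(s,n)}=y_{(s,n)}-y_s-w_{(s,n)}$$
are weakly null in $n$ for each $s$. Let $(y_l^*)$ be dense in $B_{Y^*}$.
Replace $M$ by a subset $\{p_1<p_2<\cdots\}$, chosen inductively so that
$|y_l^*(v_{(s,p_i)})|<1/i$ for all $l\le i$ and all
$s\subseteq\{p_1,\dots,p_{i-1}\}$ with $|s|<k$. The vectors $v_s$ with
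$s\subseteq M$ and $1\le|s|\le k$ now form a single weakly null sequence.
Therefore
$$g(\nb)=y_\emptyset+\sum_{j=1}^kv_{\nb|j}=h_k(\nb)-\sum_{j=1}^kw_{\nb|j}$$
is weakly compact. Since $2k\delta=\frac12$, we have \eqref{eq:split}. It
follows that $\|g(\nb)-g(\mb)\|\le5\,d(\nb,\mb)+1$, so $g$ is $6$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,b)]
Fix $K$ with $A_X(K)<K/8$ and put $c=1/\sqrt{3K}$. Apply Lemma~\ref{lem:quasi}
to $f$ and the closed linear span of its range. By Theorem~\ref{thm:conc} there
is $M'=\{p_1<p_2<\cdots\}\subseteq M$ with
$\diam g([M']^k)\le24k\,2^{-c\sqrt{\log k}}$. The vectors
$$x_i^j=\tfrac14\big(z^j_{p_{2i}}-z^j_{p_{2i+1}}\big)\qquad(j\in[k],\ i\in\N)$$
form a weakly null array in $B_X$. By \eqref{eq:inf} there are $i_1<\dots<i_k$
with $\|\sum_jx^j_{i_j}\|\le A_X(k)+1$. The vertices $\nb=(p_{2i_j})_{j\in[k]}$
and $\mb=(p_{2i_j+1})_{j\in[k]}$ are interlaced, and \eqref{eq:split} gives
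$$\|f(\nb)-f(\mb)\|\le24k\,2^{-c\sqrt{\log k}}+4A_X(k)+5\,.$$
By Lemma~\ref{lem:dich}, $A_X(k)=O(k^\alpha)$ with $\alpha<1$, so the last two
terms are absorbed by enlarging the constant. The bound on $c_X(H_k)$ follows
from Fact~\ref{fct:dist}.
\end{proof}

Concentration on a whole infinite set forces reflexivity, as was observed in
\cite{BKL}. Our results therefore give a metric description of a linear class,
with no prior assumption on the space. Recall that $\phi:X\to Y$ is a
{\bf coarse Lipschitz embedding} if, for some $b\ge1$ and all $x,x'\in X$,
$$b^{-1}\|x-x'\|-b\le\|\phi(x)-\phi(x')\|\le b\|x-x'\|+b\,.$$

\begin{cor}\label{cor:rigid}
For a Banach space $X$ the following are equivalent.
\begin{itemize}
\item[a)] $X$ is reflexive and does not have $\ell_1^n$-models.
\item[b)] There are $c,C>0$ such that for every $k$ and every $1$-Lipschitz
$f:H_k\to X$, some $M$ satisfies
$\diam f([M]^k)\le Ck\,2^{-c\sqrt{\log k}}$.
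\item[c)] There is $k$ such that for every $1$-Lipschitz $f:H_k\to X$, some $M$
satisfies $\diam f([M]^k)<k/4$.
\end{itemize}
If a Banach space admits a coarse Lipschitz embedding into a space with these
properties, then it has them too.
\end{cor}

\begin{proof}
Theorem~\ref{thm:conc} shows that a) implies b), and b) clearly implies c). If
$X$ has $\ell_1^n$-models, then half of the map in Proposition~\ref{prp:embed}
violates c). If $X$ is not reflexive, a theorem of James \cite{Ja2} gives
$x_n\in B_X$ and $x_n^*\in B_{X^*}$ with $x_n^*(x_m)=\frac12$ for $n\le m$ and
$x_n^*(x_m)=0$ for $n>m$. The map $f(\nb)=\frac12\sum_jx_{n_j}$ is
$1$-Lipschitz, and $x^*_{m_1}(f(\mb)-f(\nb))=k/4$ whenever $\nb<\mb$. So c)
fails again.

Let $\phi:X\to Y$ be a coarse Lipschitz embedding, where $Y$ satisfies b). If
$f:H_k\to X$ is $1$-Lipschitz, then $\phi\circ f$ is $2b$-Lipschitz. Hence some
$M$ satisfies $\diam f([M]^k)\le2b^2Ck\,2^{-c\sqrt{\log k}}+b^2$, which is less
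than $k/4$ for large $k$.
\end{proof}

\begin{obs}\label{obs}\hfill

(\ref{obs}.1) Let $X$ be any Banach space. By Theorem~\ref{thm:conc} and
Proposition~\ref{prp:embed}, the graphs $H_k$ admit weakly compact embeddings
into $X$ with bounded distortion if and only if $X$ has $\ell_1^n$-models.

(\ref{obs}.2) Corollary~\ref{cor:main} does not extend to all Banach spaces. A
gliding hump argument gives $A_{c_0}(K)=1$, while $c_0$ contains every
separable metric space with bounded distortion \cite{Ah}.

(\ref{obs}.3) A weakly null array is a weakly null tree in which each vector
depends only on its level and its last index. So a space with
$\ell_1^n$-models has the bases of $\ell_1^n$ uniformly in its asymptotic
structure, in the sense of \cite{MMT}. In particular, a quasi-reflexive space
which is asymptotically B-convex in the sense of \cite{BF} does not contain the
Hamming graphs.
\end{obs}

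\section{Loose Ends}\label{sec:ends}

In this section we show that the rate in Theorem~\ref{thm:main} is of the right
form, and we mention what remains open.

\subsection{Is There a Better Rate?}

The asymptotic models of a space without $\ell_1^n$-models satisfy an estimate
of power type, by Lemma~\ref{lem:dich}. In view of \cite{BMW} and \cite{KR} one
would expect concentration of power type as well. This fails, even when the
models have upper $\ell_2$ estimates.

\begin{exa}\label{exa}
There is a separable reflexive space $X$ with the following properties.
\begin{itemize}
\item[a)] $c_X(H_k)\le4^{1+\sqrt{\log k}}$ for all $k$.
\item[b)] The asymptotic model of every stabilized weakly null array in $B_X$
satisfies $\|\sum a_re_r\|\le2(\sum a_r^2)^{1/2}$ for all scalars.
\end{itemize}
\end{exa}

By b) and Theorem~\ref{thm:main}, this space does not contain the Hamming
graphs. By a) and Fact~\ref{fct:dist}, it satisfies no concentration inequality
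with a bound $Ck^{1/p}$, $p>1$, even for interlaced pairs.

\begin{proof}
The space will be $X=(\sum_kX_k)_{\ell_2}$, where each $X_k$ is isomorphic to
$\ell_2$. Fix $k$ and put $q=\lfloor\sqrt{\log k}\rfloor+1$. For
$A\subseteq[k]$ and $0\le t\le k$ let
$$V_t(A)=2^{-q}\big|A\cap[t]\big|-\big|[t]\setminus A\big|\,,\qquad
W_t(A)=\max_{0\le\tau\le t}V_\tau(A)\,.$$
Thus $W$ is the running maximum of a walk which gains $2^{-q}$ at each point of
$A$ and loses $1$ at every other point. The increment
$w_j(A)=W_j(A)-W_{j-1}(A)$ depends only on $A\cap[j]$, and it vanishes if
$j\notin A$. For a non-empty interval $I\subseteq[k]$ define
$$G_I(A)=|I|^{-1/q}\sum_{j\in I}w_j(A)\,.$$
Then $G_I(\emptyset)=0$. Adding a point to $A$ increases each $W_t(A)$ by an
amount between $0$ and $2$, so
\begin{equation}\label{eq:Glip}
|G_I(A)-G_I(A')|\le2\,|A\mathbin{\triangle}A'|\,.
\end{equation}
Moreover
\begin{equation}\label{eq:Gfull}
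G_{[k]}(A)\le k^{-1/q}\,2^{-q}\,|A|\,,\quad\text{with equality for }A=[k].
\end{equation}
Let $\widehat G_I(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}G_I(T)$, so that
$G_I(A)=\sum_{S\subseteq A}\widehat G_I(S)$.

Let $\Gamma_k$ be the set of strictly increasing maps $\sigma:S\to\N$ with
$\emptyset\ne S\subseteq[k]$. We regard $h\in H_k$ as a map on $[k]$, so that
its restrictions $h|_S$ belong to $\Gamma_k$. For $x\in\ell_2(\Gamma_k)$ put
$$F_{I,h}(x)=\sum_{\emptyset\ne S\subseteq[k]}\widehat G_I(S)\,x(h|_S)\,,\qquad
\|x\|_{X_k}=\max\Big\{2^{-k}\|x\|_2\,,\ \sup_{I,h}|F_{I,h}(x)|\Big\}\,.$$
This is an equivalent norm on $\ell_2(\Gamma_k)$, and it defines $X_k$. Hence
$X$ is separable and reflexive.

To prove a), let $f(\nb)\in X_k$ be the indicator function of
$\{\nb|_S:\emptyset\ne S\subseteq[k]\}$. Then
$$F_{I,h}(f(\nb))=G_I\big(\{j:n_j=h_j\}\big)\,.$$
By \eqref{eq:Glip}, and since $2^{-k}\|f(\nb)\|_2\le1$, the map $f$ is
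$2$-Lipschitz. Taking $I=[k]$ and $h=\nb$, we obtain from \eqref{eq:Gfull} that
$$\|f(\nb)-f(\mb)\|_{X_k}\ge k^{-1/q}\,2^{-q}\,d(\nb,\mb)\,.$$
So $c_X(H_k)\le2^{q+1}k^{1/q}\le4^{1+\sqrt{\log k}}$.

\medskip
{\sc Claim:} Let $N_0<N_1<\dots<N_K$ and $y^1,\dots,y^K\in X_k$. Suppose that
$y^r$ is supported on those $\sigma$ whose range meets $(N_{r-1},N_r]$ and is
contained in $[1,N_0]\cup(N_{r-1},N_r]$. Then
$$\Big\|\sum_{r=1}^Ky^r\Big\|_{X_k}\le
2\Big(\sum_{r=1}^K\|y^r\|_{X_k}^2\Big)^{1/2}.$$

The supports are disjoint, so the $\ell_2$ part of the norm satisfies this
bound. Fix $I$ and $h$. The set $P=\{j:h_j\le N_0\}$ is an initial interval
$[p]$, and it is followed by the consecutive, possibly empty, intervals
$B_r=\{j:N_{r-1}<h_j\le N_r\}$. Note that $y^r(h|_S)=0$ unless
$S\subseteq P\cup B_r$ and $S\not\subseteq P$.

Put $I_r=I\cap B_r$ and $\lambda_r=(|I_r|/|I|)^{1/q}$. For
$A\subseteq P\cup B_r$ we have
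$$G_I(A)=|I|^{-1/q}\sum_{j\in I\cap P}w_j(A\cap P)+\lambda_r\,G_{I_r}(A)\,,$$
where the last term is $0$ if $I_r$ is empty. The first term depends only on
$A\cap P$, so it contributes nothing to $\widehat G_I(S)$ when
$S\not\subseteq P$. Call $r$ {\em active} if $w_j(A)>0$ for some $j\in I_r$ and
some $A\subseteq P\cup B_r$. We conclude that
$$F_{I,h}(y^r)=\begin{cases}\lambda_r\,F_{I_r,h}(y^r)&\text{if $r$ is active,}\\
0&\text{otherwise.}\end{cases}$$

Suppose that $r'<r$ are both active. Since the interval $I$ meets both $B_{r'}$
and $B_r$, the set $I_r$ is an initial segment of $B_r$. Take $j$ and $A$
witnessing that $r$ is active. Then $V_j(A)>W_{j-1}(A)\ge V_p(A)$. Now
$A\cap(p,j]\subseteq I_r$, and $B_{r'}\subseteq(p,j]\setminus A$. Therefore
$$0<V_j(A)-V_p(A)\le2^{-q}|I_r|-|B_{r'}|\le2^{-q}|I_r|-|I_{r'}|\,,$$
which gives $\lambda_r>2\lambda_{r'}$. As all $\lambda_r$ are at most $1$,
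their sum over the active $r$ is at most $2$. Hence
$|F_{I,h}(\sum_ry^r)|\le2\max_r\|y^r\|_{X_k}$, and the claim follows.

\medskip
To prove b), let $(x_i^r)$ be a stabilized weakly null array of height $K$ in
$B_X$, and let $x^r_{i,k}$ be the component of $x_i^r$ in $X_k$. Passing to a
subarray does not change the model. So we may assume that all the limits
$$\nu^r_k=\lim_i\|x^r_{i,k}\|_{X_k}\,,\qquad
\mu^r_k(n)=\lim_i\sum_{\sigma\in\Gamma_k,\ n\in\operatorname{range}\sigma}
|x^r_{i,k}(\sigma)|^2$$
exist. By Fatou's Lemma, $\sum_k(\nu_k^r)^2\le1$ and
$\sum_n\mu^r_k(n)\le k4^k$.

Let $\eta>0$. Choose $k_0$ with $\sum_{k>k_0}(\nu^r_k)^2<\eta^2$ for all $r$.
Choose $C_0$ with $\|\cdot\|_{X_k}\le C_0\|\cdot\|_2$ for $k\le k_0$, and then
$N_0$ with $C_0^2\sum_{k\le k_0}\sum_{n>N_0}\mu_k^r(n)<\eta^2$ for all $r$. We
select $i_r$, $k_r$ and $N_r$ successively for $r=1,\dots,K$, with $i_1$ as
large as we wish. Given the earlier choices, each of the following three parts
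of $x_i^r$ has norm less than $\eta$ for all large $i$:
\begin{itemize}
\item the components with $k_0<k\le k_{r-1}$;
\item the coordinates $\sigma\in\Gamma_k$, $k\le k_0$, whose range meets
$(N_0,N_{r-1}]$;
\item the finitely many coordinates $\sigma\in\Gamma_k$, $k\le k_0$, whose
range lies in $[1,N_0]$.
\end{itemize}
Fix such an $i=i_r$, larger than the previous ones, and discard these parts.
From what remains, discard the components with $k>k_r$, and the coordinates in
$\Gamma_k$, $k\le k_0$, whose range meets $(N_r,\infty)$. Here $k_r>k_{r-1}$
and $N_r>N_{r-1}$ are taken so large that this fourth part also has norm less
than $\eta$. We are left with a vector $y^r$ such that
$\|y^r-x^r_{i_r}\|<4\eta$.

For $k\le k_0$ the components of $y^1,\dots,y^K$ in $X_k$ satisfy the
hypothesis of the claim. For $k>k_0$ at most one of them is non-zero. Summing
over $k$, we get $\|\sum a_ry^r\|^2\le4\sum a_r^2\|y^r\|^2$, and so
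$$\Big\|\sum_ra_rx^r_{i_r}\Big\|\le
2(1+4\eta)\Big(\sum_ra_r^2\Big)^{1/2}+4\eta\sum_r|a_r|\,.$$
Letting $i_1\to\infty$ and then $\eta\to0$ proves b).
\end{proof}

\subsection{Open Problems}\hfill

(5.2.1) {\sl Is there a linear characterization of the Banach spaces which
contain the Hamming graphs, without the assumption of quasi-reflexivity?\/} By
(\ref{obs}.2), weakly null arrays in the space itself are not enough.

(5.2.2) {\sl Does the gap in Theorem~\ref{thm:main} hold in every Banach
space?\/} That is, if $c_X(H_k)$ is unbounded, must it grow at least like
$2^{c\sqrt{\log k}}$?

(5.2.3) {\sl If a reflexive space contains the Hamming graphs, is
$c_X(H_k)=1$ for all $k$?\/} Proposition~\ref{prp:embed} gives only the
bound~$2$.

(5.2.4) {\sl Which reflexive spaces satisfy the concentration inequality of
\cite{KR} for some $p>1$?\/} Example~\ref{exa} shows that upper estimates on
asymptotic models do not suffice.

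\end{document}
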